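\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fec}{f^{\mathrm{ec}}}
\newcommand{\fw}{f^{\mathrm{wall}}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
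\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Explicit Entropy-Stable Schemes for the Compressible Navier--Stokes
Equations: Arbitrary Order at an Optimal, Almost Hyperbolic Time Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a mesh of width $h$, explicit schemes for the compressible Navier--Stokes
equations normally take $\cO(h^{-2})$ time steps. We construct explicit,
conservative, fully discrete entropy-stable schemes of any order that take only
$\cO(h^{-1}\abs{\log h})$ steps if the solution is analytic in time. The number
of stages per step is fixed, and at most one scalar equation is solved. The
viscous flux is replaced by the present value of a least-squares polynomial fit
to its own past. This gives a symmetric hyperbolic system with a convex entropy
whose modeling error is exponentially small in its wave speed. Convergence is
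proved for summation-by-parts operators on unstructured grids with no-slip walls,
uniformly in the viscosity. For solutions of Gevrey class $s$ in time the number
of steps is $\cO(h^{-1}\abs{\log h}^{(s+1)/2})$, and we prove that no stable
explicit scheme with a bounded stencil can improve on this by more than a
constant factor. Nearly matching bounds are obtained for finite smoothness.
\end{abstract}

\section{Introduction}

Consider a system of viscous conservation laws
\begin{equation}\label{eq:pde}
  \partial_t u+\dv f(u)=\nu\dv\bigl(K(u)\nabla w(u)\bigr)+S(t,x),
  \qquad t\in(0,T),\quad x\in\Omega,
\end{equation}
with a convex entropy $\eta$, entropy variables $w=\eta'$, a positive
semidefinite viscosity tensor $K$, and a given source $S$. The main example is
the compressible Navier--Stokes system. One would like a numerical method for
\eqref{eq:pde} to be conservative, of high order, entropy stable after
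discretization in time, and explicit, with a time step $\Delta t$ proportional to
the mesh width $h$.

Ranocha, Sayyari, Dalcin, Parsani and Ketcheson \cite{RSDPK} pursued this list of
properties by combining summation-by-parts (SBP) operators with relaxation
Runge--Kutta methods. For fixed $\nu>0$, however, the last property is lost. Like
other standard explicit methods, theirs need $\Delta t\lesssim h^2/\nu$, and
$\Delta t\sim h^2$ is the scaling of their viscous convergence study.

In the present work we show that the last property can be recovered up to a
logarithm, and that the logarithm is necessary. For every order $p$ we construct
a scheme with the first four properties that has error $\cO(h^p)$ on $[0,T]$ and
takes
\begin{equation}\label{eq:headline}
  N\le C\,\frac{1+\sqrt\nu\,\abs{\log h}^{(s+1)/2}}{h}
\end{equation}
steps if the solution is of Gevrey class $s\ge1$ in time
(Theorem~\ref{thm:main}). The case $s=1$ is that of analytic solutions. For
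$C^\infty$ solutions, $\cO(h^{-1-\epsilon})$ steps with bounded storage per node
suffice for every $\epsilon>0$. Theorem~\ref{thm:lower} shows that
\eqref{eq:headline} is sharp for the Navier--Stokes equations with fixed
viscosity.

\subsection{Related Work}

The restriction $\Delta t\lesssim h^2$ goes back to Courant, Friedrichs and Lewy
\cite{CFL}. There are two classical ways to weaken it while remaining explicit.

The first replaces diffusion by a fast damped wave. It includes the Du
Fort--Frankel scheme \cite{DF}, Cattaneo's law \cite{Cattaneo}, Ruggeri's
symmetric hyperbolic Navier--Stokes system \cite{Ruggeri}, and many numerical
hyperbolizations \cite{ToroMontecinos,ChenLi,KetchesonBiswas}. With relaxation
time $\tau$, the wave speed is of size $\tau^{-1/2}$ and the modeling error is
$\cO(\tau)$; see \cite{GiesselmannRanocha} for rigorous estimates of this type.
An error $\cO(h^p)$ then leads to $\Delta t\sim h^{1+p/2}$, which is no gain for
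$p\ge2$. The kinetic schemes of Wissocq and Abgrall \cite{WissocqAbgrall} allow
$\Delta t\sim h$, but recover the diffusive flux only as the first term of an
expansion in a Knudsen number.

The second way uses stabilized methods with many stages
\cite{VHS,Abdulle,AVZ}. A step costs at least of the order of
$\sqrt{\nu\Delta t}/h$ stages, so that $h^{-3/2}$ stages are needed in total when
$\Delta t$ obeys the convective restriction. These methods are designed for
linear stability and do not come with an entropy inequality. For linear
autonomous problems, a single Chebyshev expansion of the solution operator has
cost $h^{-1}$ up to logarithms \cite{TalEzer}. We know of no earlier scheme with
such a cost that has a convergence proof and an entropy inequality for a
nonlinear hyperbolic--parabolic system.

Our spatial operators are the entropy-conservative ones of
\cite{Tadmor,CFNF}, with wall conditions in the spirit of \cite{PCN}. Their
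convergence for periodic inviscid semidiscretizations was proved recently in
\cite{WDZ,Ranocha2026}, and our assumptions on the operators are modeled on
\cite{Ranocha2026}. The final step of our time integrator is the relaxation of
\cite{Ketcheson,RSDPK}, which was combined with a local predictor in \cite{GORT}.

The differential equation for a running polynomial fit
(Lemma~\ref{lem:filter}) is known in signal processing. For Legendre polynomials
it is the scaled Legendre memory of Gu, Dao, Ermon, Rudra and R\'e \cite{HiPPO}.
The contributions of this article are its use as a dissipative constitutive law,
the analysis of the resulting schemes, and the lower bounds.

\subsection{Viscous Conservation Laws}\label{sec:setting}

Let $\Omega$ be the unit torus or a bounded, piecewise smooth Lipschitz domain of
dimension $d\le3$. The admissible states form an open convex subset $\cU$ of a
Euclidean space $\X$. Fluxes and gradients lie in $\X\otimes\R^d$. All
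constitutive functions are smooth, $\eta''>0$, and $f=\partial\psi/\partial w$
for a flux potential $\psi$ with values in $\R^d$. The tensor $K(u)$ is symmetric
and positive semidefinite, and its range $\cV$ does not depend on $u$. The
orthogonal projection onto $\cV$ is $\Pi$.

On $\partial\Omega$, with outer normal $\mathbf n$, we impose
\begin{equation}\label{eq:bc}
  Pw=0,\qquad (1-P)(K\nabla w)\mathbf n=0,
\end{equation}
where $P$ is an orthogonal projection on $\X$. On the torus we put $P=0$. If
there is a boundary, we assume that there is a wall flux $\fw(u,\mathbf n)$,
linear in $\mathbf n$ and with values in the range of $P$, such that
$w\cdot\fw(u,\mathbf n)=\psi\cdot\mathbf n$ for all $u$. Differentiating this
identity once and twice shows that, at states with $Pw=0$,
\begin{equation}\label{eq:wall}
  f\mathbf n=\fw,\qquad
  \xi\cdot\partial_w(f\mathbf n)\,\xi=2\,\xi\cdot\partial_w\fw\,\xi
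  \quad\text{for all }\xi\in\X .
\end{equation}
These assumptions are verified for the Navier--Stokes equations in
Section~\ref{sec:NS}.

Fix a compact set $\cK\subset\cU$. By moving a constant factor into $\nu$ we
arrange that $K<1$ on $\cK$. We can then fix a smooth family of symmetric
operators $R(u)$ on $\cV$ with
\begin{equation}\label{eq:R}
  R\ge1\ \text{ on }\cU,\qquad R=(K|_\cV)^{-1}\ \text{ on }\cK,
\end{equation}
by blending $(K|_\cV)^{-1}$ with the identity outside $\cK$. Fix also integers
\begin{equation}\label{eq:pqr}
  p\ge3,\qquad q\ge p+2\ \text{ with }\ q\equiv3\pmod 4,\qquad r\ge p+q+3 .
\end{equation}
Let $\cC^r(M)$ be the set of solutions $\bar u$ of \eqref{eq:pde},
\eqref{eq:bc}, with any source, that take values in $\cK$ and satisfy
$\norm{\bar u}_{C^r([0,T]\times\overline\Omega)}\le M$. Write $\bar w=w(\bar u)$.
For $s\ge1$, let $\cG^s(M)$ consist of those $\bar u\in\cC^r(M)$ whose viscous
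flux is of Gevrey class $s$ in time:
\begin{equation}\label{eq:gevrey}
  \norm{\partial_t^j(K(\bar u)\nabla\bar w)(t)}_{C^1(\overline\Omega)}
  \le M^{j+1}\,j!^{\,s},\qquad j\ge0,\quad 0\le t\le T .
\end{equation}
We assume $0<\nu\le M$. In Sections~\ref{sec:model} and~\ref{sec:scheme},
constants $C$ and the meaning of ``sufficiently small'' may depend on the
constitutive functions, on $\Omega,T,\cK,M,p,q,r,s$, and on the mesh constants
introduced below. They do not depend on $h$, on $\nu$, or on the parameters $k$
and $a$ of the next section.

\section{Hyperbolic Approximations with Polynomial Memory}\label{sec:model}

Cattaneo's law passes the viscous flux through a filter that lags behind its
input. We need a filter that does not lag, to high order, and that still cannot
produce entropy.

\subsection{A Passive Filter}

Let $k\ge1$ be an integer and $a\ge k$. Let $\phi_0,\dots,\phi_{k-1}$ be the
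orthonormal polynomials on $[0,1]$ for the weight $\theta^a$, with
$\phi_j(1)>0$. Set $b=(b_j)_{j=0}^{k-1}$ with $b_j=\phi_j(1)$, and
\[
  c=\abs b,\qquad J_{jl}=\tfrac12\operatorname{sign}(j-l)\,b_jb_l .
\]
The matrix $J$ is skew-symmetric and $\abs J\le c^2$. For a continuous function
$g$ on $[0,T]$, define its \emph{moments} $z=(z_j)_{j=0}^{k-1}$ and its
\emph{filtered value} $\hat g$ by
\begin{equation}\label{eq:moments}
  z_j(t)=\sqrt t\int_0^1 g(t\theta)\,\phi_j(\theta)\,\theta^a\dd\theta,
  \qquad \hat g(t)=t^{-1/2}\,b\cdot z(t).
\end{equation}
Thus $\hat g(t)$ is the value at time $t$ of the weighted least-squares fit to
$g|_{[0,t]}$ by a polynomial of degree less than $k$. Vector-valued functions are
treated componentwise.

\begin{lemma}\label{lem:filter}
We have $b_j^2=2j+1+a$, hence $c^2=k(k+a)$, and
\begin{equation}\label{eq:filter}
  z'=t^{-1/2}\,b\,\bigl(g-\tfrac12\hat g\bigr)-t^{-1}\bigl(J+\tfrac a2\bigr)z .
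\end{equation}
In particular, the filter is passive:
$(\abs z^2/2)'=g\cdot\hat g-\abs{\hat g}^2/2-a\abs z^2/(2t)\le g\cdot\hat g$.
\end{lemma}
\begin{proof}
Write $\theta\phi_j'=\sum_l\alpha_{jl}\phi_l$. Then $\alpha_{jl}=0$ for $l>j$ and
$\alpha_{jj}=j$. Integration by parts gives
\[
  \alpha_{jl}+\alpha_{lj}=\int_0^1\theta^{a+1}(\phi_j\phi_l)'\dd\theta
  =b_jb_l-(a+1)\delta_{jl}.
\]
Hence $b_j^2=2j+1+a$, and $\alpha_{jl}=b_jb_l$ for $l<j$. Differentiating
$z_j=t^{-a-1/2}\int_0^tg(\tau)\phi_j(\tau/t)\tau^a\dd\tau$ yields
\[
  z_j'=t^{-1/2}b_jg-t^{-1}\Bigl(\bigl(a+\tfrac12+j\bigr)z_j
       +\sum_{l<j}b_jb_lz_l\Bigr).
\]
This is \eqref{eq:filter}, because $a+\frac12+j=(b_j^2+a)/2$.
\end{proof}

\begin{lemma}\label{lem:filter-error}
If $1\le l\le k$ and $g\in C^l([0,T])$, then
$\abs{\hat g(t)-g(t)}\le\sqrt{2k}\,(2t/a)^l\max\abs{g^{(l)}}$.
\end{lemma}
\begin{proof}
The filter reproduces polynomials of degree less than $k$. We may therefore
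subtract the Taylor polynomial of degree $l-1$ at $t$ and assume that
$\abs{g(t\theta)}\le t^l(1-\theta)^l\max\abs{g^{(l)}}/l!$. Then $g(t)=0$, and
Bessel's inequality gives
$\abs{\hat g(t)}^2\le c^2\int_0^1\abs{g(t\theta)}^2\theta^a\dd\theta$. It remains
to use $c^2\le2ka$ and
\[
  \int_0^1(1-\theta)^{2l}\theta^a\dd\theta\le\int_0^\infty x^{2l}\e^{-ax}\dd x
  =\frac{(2l)!}{a^{2l+1}}\le\frac{4^l\,l!^2}{a^{2l+1}} . \qedhere
\]
\end{proof}

From now on $\bar u$ is a solution, $g=\sqrt\nu\,K(\bar u)\nabla\bar w$, and
$\bar z$ and $\hat g$ are obtained from $g$ by \eqref{eq:moments} at each point
$x$. We measure the filter error by
\begin{equation}\label{eq:eps}
  \varepsilon=\max_{0\le j\le q}\ \sup_{0<t\le T}\
  c^{-2j}\,\norm{(t\partial_t)^j(\hat g-g)(t)}_{C^1(\overline\Omega)} .
\end{equation}

\begin{corollary}\label{cor:parameters}
Choose the parameters in one of the following ways.
\begin{enumerate}
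\item For $\bar u\in\cC^r(M)$, let $k=r-2$ and $a=h^{-2p/(2r-5)}$. Then
  $c\le Ch^{-p/(2r-5)}$.
\item For $\bar u\in\cG^s(M)$, let $k=\lceil(p+1)\abs{\log h}\rceil$ and
  $a=a_0k^s$ with a sufficiently large constant $a_0$. Then
  $c\le C\abs{\log h}^{(s+1)/2}$ and $\varepsilon\le C\sqrt k\,\e^{-k}$.
\end{enumerate}
In both cases, for sufficiently small $h$,
\begin{equation}\label{eq:parameters}
  1\le c\le h^{-1/4},\qquad c\,\varepsilon\le Ch^p .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:moments}, the filter commutes with $t\partial_t$ and with spatial
derivatives. In the first case, $(t\partial_t)^jg$ has $k-j$ time derivatives
bounded in $C^1(\overline\Omega)$. Lemma~\ref{lem:filter-error} with $l=k-j$ and
$c^2\ge a$ give $\varepsilon\le Ca^{-k}$, so that
$c\varepsilon\le Ca^{5/2-r}=Ch^p$. The bound $c\le h^{-1/4}$ holds because
$2r-5>4p$.

In the second case, \eqref{eq:gevrey} implies
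$\norm{\partial_t^k(t\partial_t)^jg}_{C^1}\le M_1^{k+1}k!^{\,s}$ for $j\le q$,
with $M_1$ independent of $k$. For $a_0=\max\{1,2\e TM_1\}$,
Lemma~\ref{lem:filter-error} with $l=k$ gives
$\varepsilon\le\sqrt{2k}\,M_1\e^{-k}$. The other claims follow from
$c^2\le2a_0k^{s+1}$ and $\e^{-k}\le h^{p+1}$.
\end{proof}

\subsection{The Hyperbolic System}

We introduce unknowns $z\in\cV^k$, set $y=t^{-1/2}\,b\cdot z$, and replace
\eqref{eq:pde} by
\begin{equation}\label{eq:model}
\begin{aligned}
  \partial_tu+\dv f(u)&=\sqrt\nu\,\dv y+S,\\
  \partial_tz&=t^{-1/2}\,b\,\Bigl(\sqrt\nu\,\Pi\nabla w(u)
     -\bigl(R(u)-\tfrac12\bigr)y\Bigr)-t^{-1}\bigl(J+\tfrac a2\bigr)z .
\end{aligned}
\end{equation}
The second line is \eqref{eq:filter} with output $y$ and input
$\sqrt\nu\,\Pi\nabla w-(R-1)y$. If output and input agree, then
$y=\sqrt\nu\,K\nabla w$, and \eqref{eq:pde} is recovered. We do not use
$\sqrt\nu\,K(u)\nabla w$ itself as the input. Keeping $K$ out of the principal
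part is what makes the entropy a symmetrizer.

\begin{theorem}\label{thm:model}
The system \eqref{eq:model} is symmetric hyperbolic, and its wave speeds on $\cK$
are at most $C(1+c\sqrt{\nu/t})$. Smooth solutions satisfy
\begin{equation}\label{eq:model-entropy}
  \partial_t\bigl(\eta+\tfrac12\abs z^2\bigr)
  +\dv\bigl(w\cdot f-\psi-\sqrt\nu\,w\cdot y\bigr)
  =-y\cdot\bigl(R-\tfrac12\bigr)y-\frac a{2t}\abs z^2+w\cdot S .
\end{equation}
Let $\Omega$ be the torus, $\bar u\in\cC^r(M)$, $\varepsilon\le1$ and $t_0>0$.
Let $(u,z)$ be a bounded weak solution of the initial value problem on $[t_0,T]$
that satisfies \eqref{eq:model-entropy} as an inequality ``$\le$'', with $u$
taking values in a compact set $\cK'\subset\cU$. Then, for almost all $t$,
\begin{equation}\label{eq:model-error}
  \norm{u(t)-\bar u(t)}_{L^2}
  \le C\bigl(\norm{(u,z)(t_0)-(\bar u,\bar z)(t_0)}_{L^2}+\varepsilon\bigr),
\end{equation}
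where $C$ depends also on $\cK'$, but not on $t_0$.
\end{theorem}
\begin{proof}
In the variables $(w,z)$, the time derivatives are multiplied by
$\operatorname{diag}((\eta'')^{-1},1)$. The space derivatives are multiplied by
symmetric matrices, formed from $\psi''$ and two mutually transposed blocks of
norm at most $c\sqrt{\nu/t}$. Multiplying \eqref{eq:model} by $(w,z)$ gives
\eqref{eq:model-entropy}.

By Lemma~\ref{lem:filter} and \eqref{eq:R}, the pair $(\bar u,\bar z)$ solves
\eqref{eq:model} with $y=\hat g$, up to the additional terms
$\sqrt\nu\dv(g-\hat g)$ and $t^{-1/2}b\,(R(\bar u)-1)(\hat g-g)$ on the right. We
use the relative entropy method \cite{Dafermos}. For a function $\varphi$, write
$\varphi(u|\bar u)=\varphi(u)-\varphi(\bar u)-\varphi'(\bar u)(u-\bar u)$, and
set $\Psi=\int_\Omega(\eta(u|\bar u)+\frac12\abs{z-\bar z}^2)$. Subtract from the
entropy inequality the weak form of \eqref{eq:model} tested with
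$(\bar w,\bar z)$, and use the equations for $(\bar u,\bar z)$. In time-integrated
form, this gives
\begin{align*}
  \Psi'\le{}&\int_\Omega\Bigl(-\nabla\bar w\cdot f(u|\bar u)
     +(\sqrt\nu\dv\hat g+S)\cdot w(u|\bar u)
     -\sqrt\nu\,\eta''(\bar u)(u-\bar u)\cdot\dv(g-\hat g)\Bigr)\\
  &-\int_\Omega(y-\hat g)\cdot\Bigl(\bigl(R(u)-\tfrac12\bigr)(y-\hat g)
     +\bigl(R(u)-R(\bar u)\bigr)\hat g+\bigl(R(\bar u)-1\bigr)(\hat g-g)\Bigr).
\end{align*}
Since $R-\frac12\ge\frac12$ and $\norm{\hat g}_{C^1}\le C$, Young's inequality
yields $\Psi'\le C(\Psi+\varepsilon^2)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{remark}
With the second choice in Corollary~\ref{cor:parameters}, the modeling error is
$\varepsilon\le C\exp(-c^{2/(s+1)}/C)$, compared with $\cO(c^{-2})$ for
Cattaneo's law at wave speed $c$. No derivatives of the initial data are needed.
Indeed, $\abs{\bar z(t_0)}\le C\sqrt{t_0}$, so the first term in
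\eqref{eq:model-error} is $\cO(\sqrt{t_0})$ for the data $(\bar u(0),0)$, and
$t_0$ is arbitrary.
\end{remark}

\section{Fully Discrete Schemes}\label{sec:scheme}

\subsection{Discretization in Space}

We use nodes $x_i\in\overline\Omega$, which may coincide, weights $m_i$, and
vectors $Q_{ij},B_i\in\R^d$. The discrete gradient is
$(D\varphi)_i=m_i^{-1}\sum_j\varphi_j\otimes Q_{ij}$. The following is assumed
uniformly in $h$.
\begin{itemize}
\item $C^{-1}h^d\le m_i\le Ch^d$, $\sum_im_i\le C$ and
  $\abs{Q_{ij}}\le Ch^{d-1}$. For each $i$, at most $C$ of the $Q_{ij}$ are
  nonzero, and these have $\abs{x_i-x_j}\le Ch$.
\item $\sum_jQ_{ij}=0$ and $Q_{ij}+Q_{ji}=\delta_{ij}B_i$. At interior nodes
  $B_i=0$. At boundary nodes, $B_i$ is within $Ch^{d+p}$ of a linear combination
  of the normals of the faces containing $x_i$.
\item $\abs{(D\varphi)_i-\nabla\varphi(x_i)}\le Ch^{p+1}\norm\varphi_{C^{p+2}}$
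  for $\varphi\in C^{p+2}(\overline\Omega)$.
\end{itemize}
These are the usual properties of diagonal-norm SBP operators of order $p+1$.
Examples are central finite differences, and discontinuous spectral elements with
central coupling on quasi-uniform unstructured meshes. We write
$\scp uv=\sum_im_i\,u_i\cdot v_i$, $\norm u^2=\scp uu$ and
$\norm u_\infty=\max_i\abs{u_i}$, where $\abs{\,\cdot\,}$ is the Euclidean norm of
all components at a node. Then
$C^{-1}\norm u\le\norm u_\infty\le Ch^{-3/2}\norm u$.

Let $\fec$ be a smooth, symmetric and consistent two-point flux with
$(w_i-w_j)\cdot\fec(u_i,u_j)=\psi_i-\psi_j$ \cite{Tadmor}. Define the inviscid
operator $I$ and the gradient $G$ by
\begin{align*}
  m_iI(u)_i&=-2\sum_{j\ne i}\fec(u_i,u_j)\,Q_{ij}-\fw(u_i,B_i),\\
  (Gw)_i&=\Pi\bigl((Dw)_i-m_i^{-1}Pw_i\otimes B_i\bigr).
\end{align*}
By the second assumption, the adjoint of $G$ acts on $\cV$-valued grid functions
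as
\begin{equation}\label{eq:Gstar}
  -m_i(G^*y)_i=\sum_jy_jQ_{ij}-(1-P)y_iB_i
  =\sum_{j\ne i}(y_i+y_j)Q_{ij}+Py_iB_i .
\end{equation}

\begin{lemma}\label{lem:space}
For every admissible grid function, $\scp{w(u)}{I(u)}=0$. If
$\bar u\in\cC^r(M)$, then at each time and for every grid function $e$,
\[
  \scp{\eta''(\bar u)e}{I'(\bar u)e}\le C\norm e^2 .
\]
\end{lemma}
\begin{proof}
We have $Q_{ij}=-Q_{ji}$ for $i\ne j$ and $\sum_{j\ne i}Q_{ij}=-B_i/2$. Hence
\[
  \scp w{I(u)}=-\sum_{i\ne j}(\psi_i-\psi_j)\cdot Q_{ij}-\sum_i\psi_i\cdot B_i=0 .
\]
Let $\xi=\eta''(\bar u)e$, and let $H_i(\mathbf n)$ be the symmetric matrix
$\partial_w(f\mathbf n)$ at $\bar u_i$. Regard $\fec$ as a function of the
entropy variables. By symmetry and consistency, both partial derivatives of
$\fec\mathbf n$ at $(\bar w_i,\bar w_i)$ equal $H_i(\mathbf n)/2$. Neighboring
values of $\bar u$ differ by $\cO(h)$, so that, up to $\cO(\norm e^2)$,
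\[
  \scp\xi{I'(\bar u)e}=-\sum_{i\ne j}\xi_i\cdot H_i(Q_{ij})\xi_i
  -\frac12\sum_{i\ne j}\xi_i\cdot(H_i+H_j)(Q_{ij})\xi_j
  -\sum_i\xi_i\cdot\partial_w\fw(\bar u_i,B_i)\xi_i .
\]
The second term vanishes by skew-symmetry. The first equals
$\frac12\sum_i\xi_i\cdot H_i(B_i)\xi_i$ and cancels the third by \eqref{eq:wall}.
\end{proof}

The wave speeds of \eqref{eq:model} are bounded in the time variable
$\sigma=\sqrt t$. With $U=(u,z)$ and $\beta=b\cdot z$, the semidiscretization is
$\mathrm dU/\mathrm d\sigma=F(\sigma,U)$, where
\begin{equation}\label{eq:F}
  F(\sigma,U)=
  \begin{pmatrix}
    2\sigma\bigl(I(u)+S(\sigma^2)\bigr)-2\sqrt\nu\,G^*\beta\\[3pt]
    2\sqrt\nu\,b\,Gw(u)
    -\frac2\sigma\bigl(b\,(R(u)-\frac12)\beta+(J+\frac a2)z\bigr)
  \end{pmatrix}.
\end{equation}
The total entropy is $\cE(U)=\sum_im_i\eta(u_i)+\frac12\norm z^2$. By
Lemma~\ref{lem:space} and \eqref{eq:R}, every admissible state satisfies
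\begin{equation}\label{eq:semi-entropy}
  \scp{\cE'(U)}{F(\sigma,U)}\le
  -\sigma^{-1}\bigl(\norm\beta^2+a\norm z^2\bigr)+2\sigma\scp{w(u)}{S}.
\end{equation}

\subsection{Discretization in Time}

Given initial values $\uin$, we start at $\sigma_0=h^{p/3}$ from one Euler step.
With $g^0=\sqrt\nu\,K(\uin)Gw(\uin)$, let
\begin{equation}\label{eq:start}
  u^0=\uin+\sigma_0^2\bigl(I(\uin)-\sqrt\nu\,G^*g^0+S(0)\bigr),\qquad
  z^0=(\sigma_0g^0/b_0,\,0,\dots,0).
\end{equation}
For a CFL number $\lambda\in(0,1]$, the step size at $\sigma_n$ is
\begin{equation}\label{eq:cfl}
  \Delta_n=\frac{\lambda_n}{\Lambda(\sigma_n)},\qquad
  \Lambda(\sigma)=\frac{1+\sqrt\nu\,c}h+\frac{c^2}\sigma,\qquad
  \lambda_n=\frac\lambda{1+\log^2\sigma_n}.
\end{equation}
The term $c^2/\sigma$ and the logarithm matter only near $t=0$. Note that
\begin{equation}\label{eq:delta-small}
  \Delta_n\le\lambda_nh,\qquad \Delta_n/\sigma_n\le\lambda_nc^{-2}\le1 .
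\end{equation}

A step has three parts. The predictor $Y(\theta)=\sum_{j=0}^{q-1}Y_j\theta^j$ is
given by the explicit Taylor recursion
\begin{equation}\label{eq:predictor}
  Y_0=U^n,\qquad
  (j+1)Y_{j+1}=[\theta^j]\ \Delta_nF\bigl(\sigma_n+\theta\Delta_n,Y(\theta)\bigr),
\end{equation}
where $[\theta^j]$ denotes the $j$-th Taylor coefficient at $\theta=0$. Next,
with the nodes $\theta_l$ and weights $\omega_l>0$ of the $q$-point Gauss rule on
$[0,1]$, we compute
\begin{equation}\label{eq:corrector}
  X_l=\Delta_nF\bigl(\sigma_n+\theta_l\Delta_n,Y(\theta_l)\bigr),\qquad
  X=\sum_l\omega_lX_l .
\end{equation}
The step is \emph{defined} if all $Y(\theta_l)$ and $U^n+X$ are admissible.
Finally,
\begin{equation}\label{eq:update}
  U^{n+1}=U^n+\gamma_nX,\qquad \sigma_{n+1}=\sigma_n+\gamma_n\Delta_n .
\end{equation}
The \emph{unrelaxed} scheme uses $\gamma_n=1$. Following \cite{RSDPK}, the
\emph{relaxed} scheme uses the largest $\gamma_n\in[0,1]$ at which the convex
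function
\begin{equation}\label{eq:Gamma}
  \Gamma(\gamma)=\cE(U^n+\gamma X)-\cE(U^n)
  -\gamma\sum_l\omega_l\scp{\cE'(Y(\theta_l))}{X_l}
\end{equation}
is nonpositive. This value exists because $\Gamma(0)=0$. We put $t_n=\sigma_n^2$
and stop at the first $N$ with $\sigma_N+\Delta_N>\sqrt T$, so that
$T-t_N=\cO(h)$.

\begin{theorem}\label{thm:structure}
Let $S=0$, and let the data be arbitrary. Every defined step of either scheme
updates $u$ in conservation form and preserves $\sum_im_i(1-P)u_i$. For the
relaxed scheme,
\[
  \cE(U^{n+1})\le\cE(U^n),\qquad\text{and hence}\qquad
  \sum_im_i\eta(u_i^n)\le\cE(U^0).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:Gstar}, $m_i(u_i^{n+1}-u_i^n)$ is a sum of fluxes between
neighboring nodes that are antisymmetric in $i$ and $j$, plus boundary terms in
the range of $P$. The entropy inequality follows from $\Gamma(\gamma_n)\le0$,
$\omega_l>0$ and \eqref{eq:semi-entropy}.
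\end{proof}

\subsection{Accuracy}

We compare $U^n$ with the nodal values of
$\bar U(\sigma)=(\bar u,\bar z)(\sigma^2)$. Four lemmas lead to the main result,
Theorem~\ref{thm:main}, whose statement can be read first. Throughout, $k$ and
$a$ are chosen as in Corollary~\ref{cor:parameters}, $\lambda$ is sufficiently
small, and $h$ is sufficiently small.

To include stability, we allow perturbed data. The scheme is run with initial
values $\uin$ and source $S+\varsigma$, where
\begin{equation}\label{eq:data}
  \norm{\uin-\bar u(0)}+\norm\varsigma_*\le h^p,\qquad
  \norm\varsigma_*=\sum_{j=0}^{q+1}h^j\int_0^T\norm{\partial_t^j\varsigma}\dd t .
\end{equation}
Let $F$ contain this perturbed source, and define
\[
  \varrho(\sigma)=\bar U'(\sigma)-F(\sigma,\bar U(\sigma)),\qquad
  \delta_n=\max_{0\le j\le q}\ \max_{0\le\theta\le1}\
  \Delta_n^{j+1}\norm{\varrho^{(j)}(\sigma_n+\theta\Delta_n)} .
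\]

\begin{lemma}\label{lem:consistency}
We have $\norm{\bar U^{(j)}}_\infty\le C$ for $0\le j\le q+1$, and
\[
  \norm{U^0-\bar U(\sigma_0)}\le Ch^p,\qquad
  \delta_n\le C\Delta_n\bigl(h^p+\sigma_nh^{p-1}\bigr).
\]
If $\gamma_0,\dots,\gamma_{n-1}\ge\frac12$, then
$\delta_0+\dots+\delta_n\le Ch^p$.
\end{lemma}
\begin{proof}
The components of $\bar z(\sigma^2)$ are the coefficients of
$\theta\mapsto\sigma g(\sigma^2\theta)$ with respect to the $\phi_j$. Bessel's
inequality therefore bounds its derivatives independently of $k$ and $a$.

By \eqref{eq:pde} and Lemma~\ref{lem:filter}, the two components of $\varrho$ are
\begin{gather*}
  2\sigma\Bigl(-\bigl\{\dv f(\bar u)+I(\bar u)\bigr\}
    +\sqrt\nu\,\bigl\{\dv g+G^*g\bigr\}+\sqrt\nu\,G^*(\hat g-g)-\varsigma\Bigr),\\
  2b\,\Bigl(\sqrt\nu\,\bigl\{\Pi\nabla\bar w-G\bar w\bigr\}
    +\bigl(R(\bar u)-1\bigr)(\hat g-g)\Bigr).
\end{gather*}
The three braces, and their time derivatives up to order $q$, are
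$\cO(h^{p+1})$, $\cO(h^p)$ and $\cO(h^{p+1})$, respectively. For the first,
\eqref{eq:wall} shows that $-I(\bar u)_i$ is the discrete divergence at $x_i$ of
$x\mapsto2\fec(\bar u(x_i),\bar u(x))$, whose exact divergence at $x_i$ is
$\dv f(\bar u)$. For the other two, use \eqref{eq:bc} and \eqref{eq:Gstar}.

If $(1-P)y\mathbf n=0$ on $\partial\Omega$, then \eqref{eq:Gstar} gives
$\norm{G^*y}_\infty\le C\norm y_{C^1}$. This applies to $\hat g-g$ and its time
derivatives, since the filter acts only in time. The operator
$\sigma^j\partial_\sigma^j$ is a polynomial of degree $j$ in $t\partial_t$. By
\eqref{eq:eps}, \eqref{eq:delta-small} and \eqref{eq:parameters}, the terms
containing $\hat g-g$ thus contribute at most
$C\Delta_nc\varepsilon\le C\Delta_nh^p$ to $\delta_n$. As $ch^{p+1}\le h^p$, we
obtain
\[
  \delta_n\le C\Delta_n(h^p+\sigma_n\kappa_n),\qquad
  \kappa_n=\sum_{j\le q}h^j\max_{t_n\le t\le(\sigma_n+\Delta_n)^2}
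  \norm{\partial_t^j\varsigma(t)} .
\]
The Sobolev inequality on intervals of length $h$ gives
\[
  \kappa_n\le\frac Ch\sum_{j\le q+1}h^j
  \int_{[0,T]\cap\{\abs{t-t_n}\le Ch\}}\norm{\partial_t^j\varsigma}\dd t
  \le Ch^{p-1}.
\]
If $\gamma_i\ge\frac12$, then $t_{i+1}-t_i\ge\sigma_i\Delta_i$. For each $t$, the
sum of $\sigma_i\Delta_i$ over all $i\le n$ with $\abs{t-t_i}\le Ch$ is then
$\cO(h)$. Hence $\sum_{i\le n}\sigma_i\Delta_i\kappa_i\le C\norm\varsigma_*$,
which proves the last claim.

In \eqref{eq:start} we have $\norm{g^0-g(0)}\le Ch^{p-1}$, and the factor
multiplying $\sigma_0^2$ differs from $\partial_t\bar u(0)$ by $\cO(h^{p-2})$.
Since $\phi_0\equiv b_0$, Bessel's inequality gives
$\bar z(\sigma_0^2)=(\sigma_0g(0)/b_0,0,\dots,0)+\cO(\sigma_0^3)$. The bound for
$U^0$ follows from $\sigma_0\le h$ and $\sigma_0^3=h^p$.
\end{proof}

In the next three lemmas, $n$ is fixed, $\sigma=\sigma_n$ and $\Delta=\Delta_n$.
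Put
\[
  \Phi(\theta,U)=\Delta F(\sigma+\theta\Delta,U),\qquad
  Z=\partial_U\Phi(0,\bar U(\sigma)),\qquad
  \exp_q(Z)=\sum_{j=0}^q\frac{Z^j}{j!}.
\]
The operators $hI$, $hG$ and $hG^*$ have bounded stencils and bounded
coefficients, while $a$, $\abs J$ and $\abs b^2$ are at most $c^2$. Hence, for
$U$ in a fixed small $\norm\cdot_\infty$-neighborhood of $\bar U(\sigma)$,
$0\le\theta\le1$ and $0\le i,j\le q$,
\begin{equation}\label{eq:Phi}
  \norm{\partial_\theta^i\partial_U^{j+1}\Phi(\theta,U)[V_0,\dots,V_j]}
  \le C\lambda_n(\Delta/\sigma)^i\,
  \norm{V_0}\,\norm{V_1}_\infty\cdots\norm{V_j}_\infty .
\end{equation}
We use the norm $\norm V_\sigma^2=\scp{\cE''(\bar U(\sigma))V}V$, which is
uniformly equivalent to $\norm V$.

\begin{lemma}\label{lem:linear}
$\norm{\exp_q(Z)V}_\sigma\le(1+C\Delta)\norm V_\sigma$ for all $V$.
\end{lemma}
\begin{proof}
Let $V=(e,\zeta)$ and $\xi=\eta''(\bar u)e$. In $\scp{\cE''(\bar U)V}{ZV}$, the
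terms containing $G$ and $G^*$ cancel, and $J$ does not contribute. Since
$b\cdot\bar z=\sigma\hat g$, what remains is $\Delta$ times
\[
  2\sigma\scp\xi{I'(\bar u)e}-\frac a\sigma\norm\zeta^2
  -\frac2\sigma\scp{b\cdot\zeta}{(R(\bar u)-\tfrac12)\,b\cdot\zeta}
  -2\scp{b\cdot\zeta}{(R'(\bar u)e)\,\hat g}.
\]
The third term is at most $-\norm{b\cdot\zeta}^2/\sigma$, and the fourth is at
most $\norm{b\cdot\zeta}^2/\sigma+C\sigma\norm e^2$. By Lemma~\ref{lem:space},
$Z_1=Z-C_1\Delta$ is therefore dissipative for $\norm\cdot_\sigma$, with a
suitable constant $C_1$. By \eqref{eq:Phi}, its norm is at most $C\lambda$.

We now use the following result of Sun and Shu \cite[Section~4]{SunShu}. For
$q\equiv3\pmod4$ there is a number $\lambda^*>0$, depending only on $q$, such
that $\exp_q(Z_1)$ has norm at most one whenever $Z_1$ is an operator of norm at
most $\lambda^*$ on a Euclidean space with $(V,Z_1V)\le0$ for all $V$. This
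applies for small $\lambda$, and $\exp_q(Z)=\exp_q(Z_1)+\cO(\Delta)$.
\end{proof}

Let $\bar Y(\theta)=\bar U(\sigma+\theta\Delta)$. We compare the numerical
increments $X$, $X_l$ and $A_l=Y(\theta_l)-U^n$ with
\[
  \bar X=\bar Y(1)-\bar Y(0),\qquad \bar X_l=\bar Y'(\theta_l),\qquad
  \bar A_l=\bar Y(\theta_l)-\bar Y(0).
\]
Write $e^n=U^n-\bar U(\sigma_n)$ and
\[
  \mu_n=\lambda_n\bigl(\Delta/\sigma+h^{11/8}\bigr),\qquad
  \epsilon_n=\lambda_n\norm{e^n}+\delta_n+\Delta^q .
\]

\begin{lemma}\label{lem:step}
If $\norm{e^n}\le h^{p-1/8}$, then the step is defined, and
\begin{gather}
  \norm{e^n+X-\bar X-\exp_q(Z)e^n}\le C\bigl(\mu_n\norm{e^n}+\delta_n+\Delta^q\bigr),
  \label{eq:step1}\\
  \norm{X-\bar X}+\norm{X_l-\bar X_l}+\norm{A_l-\bar A_l}\le C\epsilon_n .
  \label{eq:step2}
\end{gather}
\end{lemma}
\begin{proof}
Let $E=Y-\bar Y$. Then $\Phi(\theta,Y)-\Phi(\theta,\bar Y)=(Z+W(\theta))E(\theta)$
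with
\[
  W(\theta)=\int_0^1\partial_U\Phi\bigl(\theta,\bar Y(\theta)+\tau E(\theta)\bigr)
  \dd\tau-Z .
\]
Denote the Taylor coefficients of $E$ and $W$ at zero by $E_j$ and $W_j$. Since
$\bar Y'=\Phi(\theta,\bar Y)+\Delta\varrho(\sigma+\theta\Delta)$, the recursion
\eqref{eq:predictor} gives $E_0=e^n$ and
\[
  (j+1)E_{j+1}=ZE_j+\sum_{i=0}^jW_iE_{j-i}+\cO(\delta_n),\qquad 0\le j\le q-2 .
\]
Here and below, remainders are measured in $\norm\cdot$. The derivatives of
$\bar Y$ are bounded by $C\Delta$ in $\norm\cdot_\infty$. By \eqref{eq:Phi} and
the chain rule, $W_i$ has operator norm at most
$C\lambda_n(\Delta/\sigma+\max_{j\le i}\norm{E_j}_\infty)$, provided the maximum
is small. Also $\delta_n\le Ch^p$ by Lemma~\ref{lem:consistency}. Induction on
$j$, together with $p-\frac18-\frac32\ge\frac{11}8$, now shows that for
$j\le q-1$
\[
  \norm{E_j}\le C(\norm{e^n}+\delta_n),\qquad
  \norm{E_j}_\infty\le Ch^{11/8},\qquad
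  E_j=\frac{Z^j}{j!}e^n+\cO(\mu_n\norm{e^n}+\delta_n).
\]
The Taylor remainder of $\bar Y$ is at most $C\Delta^q$ in $\norm\cdot_\infty$.
For $0\le\theta\le1$, the state $Y(\theta)$ is therefore admissible,
$\norm{W(\theta)}\le C\mu_n$, and
\[
  E(\theta)=\exp_{q-1}(\theta Z)e^n+\cO(\mu_n\norm{e^n}+\delta_n+\Delta^q).
\]
With a remainder of the same size, $X_l=\bar X_l+Z\exp_{q-1}(\theta_lZ)e^n$. The
Gauss rule gives $\sum_l\omega_lZ\exp_{q-1}(\theta_lZ)=\exp_q(Z)-1$ and
$\sum_l\omega_l\bar X_l=\bar X+\cO(\Delta^{q+1})$. This proves \eqref{eq:step1}.
Estimate \eqref{eq:step2} follows from $\norm Z+\mu_n\le C\lambda_n$ and
$A_l-\bar A_l=E(\theta_l)-e^n$. It implies
$\norm{U^n+X-\bar Y(1)}_\infty\le Ch^{11/8}$, so $U^n+X$ is admissible.
\end{proof}

For the relaxed scheme we assume that the solution is not stationary, in the
sense that
\begin{equation}\label{eq:nondegenerate}
  \norm{\partial_t\bar u(t)}\ge1/M,\qquad 0\le t\le T .
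\end{equation}
This is the counterpart of the condition $\eta''(f_0,f_0)>0$ in \cite{RSDPK}.

\begin{lemma}\label{lem:gamma}
If \eqref{eq:nondegenerate} holds and $\norm{e^n}\le h^{p-1/8}$, then the relaxed
scheme has $\gamma_n\ge\frac12$ and
\begin{equation}\label{eq:gamma}
  (1-\gamma_n)\Delta^2\le C\bigl(\mu_n\norm{e^n}+\delta_n+\Delta h^p\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $v=\norm{\bar U'(\sigma)}$. Then $v\ge2\sigma/M$ and $\Delta\le\lambda\sigma$.
For small $\lambda$, the increments $\bar X,\bar X_l,\bar A_l$ are therefore
bounded by $2\Delta v$ in $\norm\cdot$, and $\norm{\bar X}\ge\frac34\Delta v$.
They are bounded by $C\Delta$ in $\norm\cdot_\infty$. From $\sigma\ge h^{p/3}$,
$c\le h^{-1/4}$ and $p\ge3$ we get
\[
  \frac{\lambda_n\norm{e^n}}{\Delta\sigma}=\frac{\Lambda(\sigma)}\sigma\norm{e^n}
  \le C\bigl(h^{-5/4-p/3}+h^{-1/2-2p/3}\bigr)h^{p-1/8}\le Ch^{3/8}.
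\]
Together with Lemma~\ref{lem:consistency}, this gives
$\epsilon_n\le Ch^{3/8}\Delta\sigma$. By \eqref{eq:step2}, the numerical
increments have norm at most $3\Delta v$, and $\norm X\ge\Delta v/2$.

Since $X=\sum_l\omega_lX_l$, Taylor's formula gives
\[
  \Gamma(1)=\int_0^1\Bigl((1-\tau)\scp{\cE''(U^n+\tau X)X}X
  -\sum_l\omega_l\scp{\cE''(U^n+\tau A_l)A_l}{X_l}\Bigr)\dd\tau .
\]
The same expression formed with $\bar Y(0),\bar X,\bar X_l,\bar A_l$ is the error
of the Gauss rule for the derivative of
$\theta\mapsto\cE(\bar Y(\theta))-\scp{\cE'(\bar Y(0))}{\bar Y(\theta)}$. It is
therefore $\cO(\Delta^{q+1})$. To pass from one expression to the other, first
replace the vectors to which the Hessians are applied. This costs
$C\epsilon_n\Delta v$. Then replace the points at which the Hessians are
evaluated. This costs $C(\norm{e^n}+\epsilon_n)\Delta^2v$, which is also at most
$C\epsilon_n\Delta v$ because $\Delta\le\lambda_n$. Hence
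\[
  \Gamma(1)\le C\bigl(\epsilon_n\Delta v+\Delta^{q+1}\bigr).
\]
On $(0,1]$, the derivative of $\Gamma(\gamma)/\gamma$ is at least
$\frac12\min_{[0,1]}\Gamma''\ge\norm X^2/C$. Consequently,
\[
  1-\gamma_n\le C\,\frac{\max\{\Gamma(1),0\}}{\Delta^2v^2}
  \le C\Bigl(\frac{\epsilon_n}{\Delta\sigma}+\frac{\Delta^{q-1}}{\sigma^2}\Bigr).
\]
The right-hand side tends to zero with $h$. Multiplying by $\Delta^2$, and using
$\Delta\le\min\{h,\sigma\}$ and $q\ge p+2$, gives \eqref{eq:gamma}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bar u\in\cC^r(M)$ or $\bar u\in\cG^s(M)$, choose $k$ and $a$ accordingly as
in Corollary~\ref{cor:parameters}, and let the data satisfy \eqref{eq:data}. Use
the unrelaxed scheme, or assume \eqref{eq:nondegenerate} and use the relaxed
scheme. Fix a sufficiently small CFL number $\lambda$. Then, for all sufficiently
small $h$, every step is defined and
\[
  \max_{0\le n\le N}\norm{u^n-\bar u(t_n)}\le Ch^p .
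\]
The number of steps is bounded as follows.
\begin{enumerate}
\item For $\bar u\in\cC^r(M)$, we have
  $N\le Ch^{-1}\bigl(1+\sqrt\nu\,h^{-p/(2r-5)}\bigr)$.
\item For $\bar u\in\cG^s(M)$, we have
  $N\le Ch^{-1}\bigl(1+\sqrt\nu\,\abs{\log h}^{(s+1)/2}\bigr)$.
\end{enumerate}
The constants and the thresholds for $\lambda$ and $h$ are independent of
$\nu\in(0,M]$.
\end{theorem}
\begin{proof}
We argue by induction. Suppose that $\norm{e^i}\le h^{p-1/8}$ for $i\le n$. For
$n=0$ this holds by Lemma~\ref{lem:consistency}. Then steps $0,\dots,n$ are
defined, $\gamma_i\ge\frac12$, and \eqref{eq:gamma} holds for both schemes. The
error of linear interpolation satisfies
\[
  \norm{\bar Y(0)+\gamma_n\bar X-\bar Y(\gamma_n)}\le C(1-\gamma_n)\Delta_n^2 .
\]
By \eqref{eq:step1} and \eqref{eq:gamma},
\[
  e^{n+1}=(1-\gamma_n)e^n+\gamma_n\exp_q(Z)e^n
  +\cO\bigl(\mu_n\norm{e^n}+\delta_n+\Delta_nh^p\bigr).
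\]
Lemma~\ref{lem:linear} and
$\norm\cdot_{\sigma_{n+1}}\le(1+C\Delta_n)\norm\cdot_{\sigma_n}$ now yield
\begin{equation}\label{eq:recursion}
  \norm{e^{n+1}}_{\sigma_{n+1}}\le\bigl(1+C(\Delta_n+\mu_n)\bigr)
  \norm{e^n}_{\sigma_n}+C(\delta_n+\Delta_nh^p),
\end{equation}
and the same holds for all earlier steps.

We have $\Delta_i/2\le\sigma_{i+1}-\sigma_i\le\sigma_i$, so $\Lambda$ and
$1+\log^2\sigma$ change by bounded factors within a step. Therefore
\begin{equation}\label{eq:count}
  n+1\le\frac C\lambda\int_{\sigma_0}^{\sqrt T}(1+\log^2\sigma)\Lambda(\sigma)\dd\sigma
  \le C\Bigl(\frac{1+\sqrt\nu\,c}h+c^2\abs{\log h}^3\Bigr)
  \le C\,\frac{1+\sqrt\nu\,c}h .
\end{equation}
In particular $n+1\le Ch^{-5/4}$, and
\[
  \sum_{i\le n}(\Delta_i+\mu_i)\le2\sqrt T
  +C\int_0^\infty\frac{\dd\sigma}{\sigma(1+\log^2\sigma)}+Ch^{1/8}\le C .
\]
By \eqref{eq:recursion} and Lemma~\ref{lem:consistency},
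$\norm{e^{n+1}}\le Ch^p$ with $C$ independent of $n$. For small $h$ this closes
the induction. The bounds on $N$ follow from \eqref{eq:count} and
Corollary~\ref{cor:parameters}.
\end{proof}

\begin{remark}
The monotone quantity in Theorem~\ref{thm:structure} is the physical entropy plus
$\norm z^2/2$, as is usual for hyperbolic models of dissipation. The addition
does not weaken the a priori bound. For $S=0$, the starting step lowers
$\sum_im_i\eta$ by $\nu\sigma_0^2\scp{Gw}{KGw}$ to first order, and this is at
least $\norm{z^0}^2$ because $K\le1$. In the setting of Theorem~\ref{thm:main},
we thus have $\cE(U^0)\le\sum_im_i\eta(\uin_i)+\cO(h^{4p/3})$.
\end{remark}

\subsection{Implementation}

A step applies the spatial stencil $2q-1$ times, independently of $h$. The
coefficients in \eqref{eq:predictor} can be computed by arithmetic with truncated
power series. Only $u$ and $b\cdot z$ are exchanged between nodes, and $Jz$ is
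obtained from running sums in $\cO(k)$ operations. The relaxed scheme solves one
scalar convex equation in addition.

For fixed $\nu$ and solutions analytic in time, the steps cost
$\cO(h^{-d-1}\abs{\log h}^2)$ operations in total, apart from the scalar
equations. A standard explicit method needs of the order of $h^{-d-2}$. For
$C^\infty$ solutions, the first choice in Corollary~\ref{cor:parameters} with
large $r$ gives $\cO(h^{-d-1-\epsilon})$ operations with a fixed number of
unknowns per node.

\section{The Compressible Navier--Stokes Equations}\label{sec:NS}

Let $d=3$ and $u=(\rho,\rho v,\rho(c_v\vartheta+\abs v^2/2))$, with density
$\rho>0$, temperature $\vartheta>0$ and pressure $\rho\vartheta$. The viscous
flux is $(0,\mathbb T,\mathbb Tv+\kappa\nabla\vartheta)$, where
\[
  \mathbb T=\mathbb T[\nabla v],\qquad
  \mathbb T[A]=\mu\bigl(A+A^T-\tfrac23(\operatorname{tr}A)\,\mathrm{Id}\bigr),
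\]
and $\mu,\kappa$ are smooth positive functions of $\vartheta$. For
$\eta=-\rho(c_v\log\vartheta-\log\rho)$, the momentum and energy components of
$w$ are $v/\vartheta$ and $-1/\vartheta$, and $\psi=\rho v$. A smooth flux $\fec$
is given in \cite{Chandrashekar}.

Write $\nabla w=\Xi=(\Xi_\rho,\Xi_m,\Xi_E)$. Then
$\nabla\vartheta=\vartheta^2\Xi_E$ and $\nabla v=\vartheta(\Xi_m+v\otimes\Xi_E)$.
The viscous flux is thus $\nu K\Xi$, with the well-known symmetric form
\[
  \nu\,\widetilde\Xi\cdot K\Xi
  =\vartheta\,(\widetilde\Xi_m+v\otimes\widetilde\Xi_E):
    \mathbb T[\Xi_m+v\otimes\Xi_E]
  +\kappa\vartheta^2\,\widetilde\Xi_E\cdot\Xi_E .
\]
This form is positive semidefinite. Its kernel
$\{\Xi_E=0,\ \mathbb T[\Xi_m]=0\}$ is independent of $u$, and hence so is $\cV$.
Let $P$ be the projection onto the momentum components. Then \eqref{eq:bc} is the
adiabatic no-slip condition, and $\fw=(0,\rho\vartheta\mathbf n,0)$ satisfies
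$w\cdot\fw=\rho v\cdot\mathbf n$. All assumptions of Section~\ref{sec:setting}
hold, so Theorems~\ref{thm:model}, \ref{thm:structure} and~\ref{thm:main} apply.

\subsection{Optimality of the Number of Steps}

We now fix the gas and $\nu$, and let $\Omega$ be the torus with a uniform
Cartesian grid and $m_i=h^3$. An \emph{explicit scheme of width $L$} has time
levels $0=t_0<\dots<t_N\le T$ that are independent of the data, with
$t_N\ge3T/4$. Each node may store any amount of information, including an
approximation $u_i^n$. At level zero, this information is determined by the
initial values. At level $n+1$, the information at $x_i$ is an arbitrary function
of the information at level $n$, and of the source on $[t_n,t_{n+1}]$, at the
nodes within distance $Lh$ of $x_i$. Nothing else is assumed, and the scheme may
depend on $h$ in any way.

We call such a scheme \emph{accurate} on a class of solutions if
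$\max_n\norm{u^n-\bar u(t_n)}\le C_0h^p$ for every $\bar u$ in the class, given
exact data. We call it \emph{stably accurate} if this bound holds for all data
satisfying \eqref{eq:data}. By Theorem~\ref{thm:main}, our unrelaxed scheme, with
\eqref{eq:start} counted as a step, is stably accurate and has bounded width.

\begin{theorem}\label{thm:lower}
Let $\cK$ contain a neighborhood of the state $\rho=\vartheta=1$, $v=0$, and let
$M$ be sufficiently large. For all $L$ and $C_0$ there is a constant $C$ such
that, for sufficiently small $h$, every explicit scheme of width $L$ has the
following properties.
\begin{enumerate}
\item If it is accurate on $\cC^r(M)$, then $N\ge C^{-1}h^{-1-p/(2r+1/2)}$.
\item If it is stably accurate on $\cG^s(M)$, then
  $N\ge C^{-1}h^{-1}\abs{\log h}^{(s+1)/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct two solutions that a scheme with too few steps cannot distinguish.
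Let $\mu=\mu(1)$ and $\mathcal L=\partial_t-\mu\partial_{x_1}^2$. For any smooth
$V(t,x_1)$, the shear flows $u^\pm$ with $\rho=\vartheta=1$ and $v=(0,\pm V,0)$
solve the Navier--Stokes equations with the sources
\[
  S^\pm=\bigl(0,\ (0,\pm\mathcal LV,0),\ V\mathcal LV-\mu(\partial_{x_1}V)^2\bigr).
\]
These sources agree wherever $\mathcal LV=0$.

\emph{Step 1: reduction to one time window.} We will choose $\tau=\tau(h)$ with
$h\le\tau\to0$. Put $\ell=\sqrt{\mu\tau}$. We claim that, for every level
$t_*\ge T/2$, the window $(t_*-2\tau,t_*]$ contains more than $\ell/(Lh)$ levels.
Since $\ell/(Lh)>1$, the claim implies that every such level has a predecessor at
distance less than $2\tau$. Going backwards from $t_N$, we then find at least
$T/(16\tau)-1$ disjoint windows, so that
\begin{equation}\label{eq:lower}
  N\ge C^{-1}h^{-1}\tau^{-1/2}.
\end{equation}

Suppose that the claim fails at $t_*$. Use the coordinates $x'=x_1/\ell$ and
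$t'=(t-t_*)/\tau$, with $\abs{x_1}\le\frac12$. At time $t_*$, the numerical
solution in the strip $\abs{x'}\le1$ is then determined by the initial values and
by the source on
\[
  \mathcal D=\{t'\le-2\}\cup\{\abs{x'}\le2,\ t'\le0\}.
\]
Let $H$ be the one-dimensional heat kernel, extended by zero to negative times.
Take $\chi\in C_c^\infty(-4,4)$ with $\chi=1$ on $[-3,3]$, and put
\[
  \Theta(x',t')=\chi(x')\,H(x'-5,\,t'+1).
\]
This function is smooth with bounded derivatives and vanishes for $t'\le-1$. It
satisfies $(\partial_{t'}-\partial_{x'}^2)\Theta=0$ on
$\mathcal D_1=\{t'\le-1\}\cup\{\abs{x'}\le3\}$. Moreover,
$\Theta(x',0)\ge2c_0$ for $\abs{x'}\le1$, with some $c_0>0$. Set
\[
  \alpha=2C_0c_0^{-1}h^p\ell^{-1/2}.
\]
The nodes in the strip have total weight at least $\ell$. If
$V(t_*,\cdot)\ge\alpha c_0$ there, then $u^+(t_*)$ and $u^-(t_*)$ differ on the
strip by at least $4C_0h^p$ in norm. We obtain a contradiction if one numerical
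solution on the strip is within $C_0h^p$ of both.

\emph{Step 2: finite smoothness.} Let $V=\alpha\Theta$ and
$\tau=C_1h^{p/(r+1/4)}$. Then $\norm V_{C^r}\le C\alpha\tau^{-r}\le1$ for a large
constant $C_1$, and $\alpha\to0$. Hence $u^\pm\in\cC^r(M)$. The two solutions have
the same initial values and the same source on $\mathcal D$. This is the desired
contradiction, and \eqref{eq:lower} proves the first assertion.

\emph{Step 3: a profile that is entire in time.} The function
$\varphi(x',y)=\Theta(x',1-y^2)$ belongs to $C_c^\infty(\R^2)$ and is even in
$y$. Fix an even function $\chi_0\in C_c^\infty(-1,1)$ that equals one near zero.
Let $\varphi_A$ be obtained by multiplying the Fourier transform of $\varphi$ in
$y$ by $\chi_0(\cdot/A)$. Then $\varphi_A\to\varphi$ in the Schwartz space as
$A\to\infty$. Each $\varphi_A$ is even and entire in $y$, with
$\abs{\partial_{x'}^i\varphi_A}\le C\e^{A\abs{\operatorname{Im}y}}$ for $i\le r$.
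Hence
\[
  \Theta_A(x',t')=\varphi_A\bigl(x',\sqrt{1-t'}\,\bigr)
\]
is entire in $t'$ and supported in $\abs{x'}\le4$. The operator
$\partial_{t'}=-(2y)^{-1}\partial_y$ is continuous on even Schwartz functions.
Therefore $\Theta_A\to\Theta$ uniformly on $\{t'\le1\}$, with all derivatives and
with any polynomial weight in $t'$.

Let $V=\alpha\,\zeta(t)\,\Theta_A$, where $\zeta$ equals one for $t'\le1$ and is
specified in Step~4. Let $\chi_1(x',t')$ be a fixed smooth function with bounded
derivatives that equals one on $\mathcal D$ and is supported in
$\mathcal D_1\cap\{t'\le1\}$. Run the scheme once with the exact data of $u^+$.
Run it again with initial values $u^+(0)$ and source $S^-+\varsigma$, where
$\varsigma=\chi_1(S^+-S^-)$. The two runs agree on the strip at time $t_*$. The
only nonzero component of $\varsigma$ is
\[
  2\alpha\tau^{-1}\chi_1\,(\partial_{t'}-\partial_{x'}^2)(\Theta_A-\Theta).
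\]
The nodes with $\abs{x'}\le4$ have total weight at most $9\ell$. Since $h\le\tau$
and $\Theta$ vanishes at $t=0$, we obtain
\[
  \norm{u^+(0)-u^-(0)}+\norm\varsigma_*\le\alpha\ell^{1/2}\epsilon_A
  =2C_0c_0^{-1}\epsilon_Ah^p,
\]
where $\epsilon_A\to0$ as $A\to\infty$, independently of $h$ and $t_*$. Fix $A$ so
large that this is at most $h^p$ and that $\Theta_A(x',0)\ge c_0$ on the strip.
The data of the second run then satisfy \eqref{eq:data} for $u^-$. We have the
desired contradiction, provided that $u^\pm\in\cG^s(M)$.

\emph{Step 4: Gevrey bounds.} Let $m=\lceil\epsilon_0\abs{\log h}\rceil$ with a
small constant $\epsilon_0>0$, and let $\tau=m^{-s-1}$. If $s=1$, take $\zeta=1$.
If $s>1$, let $\zeta$ be the convolution of the indicator function of
$(-\infty,t_*+\tau]$ with the normalized indicator functions of the intervals
$[0,(m+i)^{-s}]$, $i=1,2,\dots$; cf.\ \cite[Theorem~1.3.5]{Hormander}. Then
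$\zeta=1$ for $t'\le1$ and $\zeta=0$ for $t\ge t_*+Cm^{1-s}$, and
\[
  \abs{\zeta^{(j)}}\le2^j\prod_{i=1}^j(m+i)^s\le2^{sm}\,2^{(s+1)j}\,j!^{\,s}.
\]
In both cases, $t'\le Cm^2$ on $[0,T]\cap\operatorname{supp}\zeta$. On the complex
disc of radius $j^2$ around such a value of $t'$, we have
$\abs{\operatorname{Im}\sqrt{1-t'}}\le Cm+j$. For $i\le r$, Cauchy's estimate
gives
\[
  \abs{\partial_t^j\partial_{x'}^i\Theta_A}
  \le C\,\frac{j!}{\tau^jj^{2j}}\,\e^{A(Cm+j)}
  \le C\e^{CAm}\,\frac{(\e^Am^{s+1})^j}{j!}
  \le C\e^{C_Am}\,j!^{\,s}.
\]
The last inequality is $(x^j/j!)^{s+1}\le\e^{(s+1)x}$ with $x=\e^{A/(s+1)}m$.
Choose $\epsilon_0$ so small that $2^{sm}\e^{C_Am}\le Ch^{-1}$. Recall that
$p\ge3$ and that $\ell^{-1}$ grows like a power of $\abs{\log h}$. For small $h$,
Leibniz's rule then gives
\[
  \norm{\partial_t^jV(t)}_{C^r(\Omega)}\le h\,(1+2^{s+1})^j\,j!^{\,s},
  \qquad j\ge0,\quad 0\le t\le T .
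\]
The components of the viscous flux are constant multiples of $\partial_{x_1}V$
and $V\partial_{x_1}V$. Hence $u^\pm\in\cG^s(M)$ as soon as $M$ exceeds a constant
that does not depend on the scheme. Now \eqref{eq:lower} proves the second
assertion.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:lower}, let $L$ and $C_0$ be sufficiently
large. The least number of steps of an explicit scheme of width $L$ that is
stably accurate on $\cG^s(M)$ lies between two positive constant multiples of
$h^{-1}\abs{\log h}^{(s+1)/2}$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:lower}.
\end{proof}

\begin{remark}
The lower bounds concern time-marching methods that accept a source term and are
accurate at every time level. They do not apply to methods that approximate only
the final state of an unforced problem, such as a single Chebyshev expansion, or
to methods with nonlocal steps. They use neither conservation nor entropy
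stability. Theorem~\ref{thm:main} shows that the same number of steps suffices
when both are enforced, at the price of one scalar equation per step.
\end{remark}

\section{Conclusions}

The parabolic time step restriction is not a necessary price for explicit time
integration of the Navier--Stokes equations. A passive polynomial memory turns
them into a symmetric hyperbolic system whose wave speed needs to grow only
logarithmically with the required accuracy, for solutions analytic in time.
Together with SBP operators and relaxation, this yields schemes that are
\begin{itemize}
\item conservative and entropy stable after discretization in space and time,
\item explicit apart from one scalar equation per step,
\item provably convergent with any prescribed order, on unstructured grids with
  walls and uniformly in the viscosity, and
\item optimal in the number of steps, up to a constant factor, on every Gevrey
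  class.
\end{itemize}

Several questions remain open. Positivity of density and temperature and the
bound $\gamma_n\ge\frac12$ are proved only for resolved smooth solutions, and the
fully discrete entropy inequality is a global one. For finite smoothness there is
a small gap between the exponents $p/(2r-5)$ and $p/(2r+1/2)$. Finally, all
results here are asymptotic. The constants have not been optimized and no
computations are reported, so the resolution at which these schemes overtake
existing ones is still to be determined.

\begin{thebibliography}{99}\small

\bibitem{Abdulle} A.~Abdulle. Fourth order Chebyshev methods with recurrence
relation. \emph{SIAM J. Sci. Comput.} 23 (2002), 2041--2054.

\bibitem{AVZ} I.~Almuslimani, G.~Vilmart, K.~Zygalakis. Explicit stabilized
implementation of singly diagonally implicit Runge--Kutta methods.
arXiv:2607.07497, 2026.

\bibitem{CFNF} M.~H. Carpenter, T.~C. Fisher, E.~J. Nielsen, S.~H. Frankel.
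Entropy stable spectral collocation schemes for the Navier--Stokes equations:
discontinuous interfaces. \emph{SIAM J. Sci. Comput.} 36 (2014), B835--B867.

\bibitem{Cattaneo} C.~Cattaneo. Sur une forme de l'\'equation de la chaleur
\'eliminant le paradoxe d'une propagation instantan\'ee. \emph{C. R. Acad. Sci.
Paris} 247 (1958), 431--433.

\bibitem{Chandrashekar} P.~Chandrashekar. Kinetic energy preserving and entropy
stable finite volume schemes for compressible Euler and Navier--Stokes equations.
\emph{Commun. Comput. Phys.} 14 (2013), 1252--1286.

\bibitem{ChenLi} T.~Chen, J.~Li. Relaxation schemes for entropy dissipative
system of viscous conservation laws. arXiv:2312.10915, 2023.

\bibitem{CFL} R.~Courant, K.~Friedrichs, H.~Lewy. \"Uber die partiellen
Differenzengleichungen der mathematischen Physik. \emph{Math. Ann.} 100 (1928),
32--74.

\bibitem{Dafermos} C.~M. Dafermos. The second law of thermodynamics and
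stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DF} E.~C. Du Fort, S.~P. Frankel. Stability conditions in the numerical
treatment of parabolic differential equations. \emph{Math. Tables Aids Comput.}
7 (1953), 135--152.

\bibitem{GORT} E.~Gaburro, P.~\"Offner, M.~Ricchiuto, D.~Torlo. High order
entropy preserving ADER-DG schemes. \emph{Appl. Math. Comput.} 440 (2023),
127644.

\bibitem{GiesselmannRanocha} J.~Giesselmann, H.~Ranocha. Convergence of
hyperbolic approximations to higher-order PDEs for smooth solutions.
\emph{SMAI J. Comput. Math.} 12 (2026). arXiv:2508.04112.

\bibitem{HiPPO} A.~Gu, T.~Dao, S.~Ermon, A.~Rudra, C.~R\'e. HiPPO: recurrent
memory with optimal polynomial projections. \emph{Advances in Neural Information
Processing Systems} 33 (2020). arXiv:2008.07669.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial
Differential Operators I}. Springer, 1983.

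\bibitem{Ketcheson} D.~I. Ketcheson. Relaxation Runge--Kutta methods:
conservation and stability for inner-product norms. \emph{SIAM J. Numer. Anal.}
57 (2019), 2850--2870.

\bibitem{KetchesonBiswas} D.~I. Ketcheson, A.~Biswas. Approximation of
arbitrarily high-order PDEs by first-order hyperbolic relaxation.
arXiv:2405.16841, 2024.

\bibitem{PCN} M.~Parsani, M.~H. Carpenter, E.~J. Nielsen. Entropy stable wall
boundary conditions for the three-dimensional compressible Navier--Stokes
equations. \emph{J. Comput. Phys.} 292 (2015), 88--113.

\bibitem{Ranocha2026} H.~Ranocha. Convergence of entropy-conservative
summation-by-parts discretizations to smooth solutions of hyperbolic conservation
laws. arXiv:2607.27049, 2026.

\bibitem{RSDPK} H.~Ranocha, M.~Sayyari, L.~Dalcin, M.~Parsani, D.~I. Ketcheson.
Relaxation Runge--Kutta methods: fully discrete explicit entropy-stable schemes
for the compressible Euler and Navier--Stokes equations. \emph{SIAM J. Sci.
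Comput.} 42 (2020), A612--A638. arXiv:1905.09129.

\bibitem{Ruggeri} T.~Ruggeri. Symmetric-hyperbolic system of conservative
equations for a viscous heat conducting fluid. \emph{Acta Mech.} 47 (1983),
167--183.

\bibitem{SunShu} Z.~Sun, C.-W. Shu. Strong stability of explicit Runge--Kutta
time discretizations. \emph{SIAM J. Numer. Anal.} 57 (2019), 1158--1182.

\bibitem{Tadmor} E.~Tadmor. The numerical viscosity of entropy stable schemes for
systems of conservation laws.~I. \emph{Math. Comp.} 49 (1987), 91--103.

\bibitem{TalEzer} H.~Tal-Ezer. Spectral methods in time for parabolic problems.
\emph{SIAM J. Numer. Anal.} 26 (1989), 1--11.

\bibitem{ToroMontecinos} E.~F. Toro, G.~I. Montecinos.
Advection-diffusion-reaction equations: hyperbolization and high-order ADER
discretizations. \emph{SIAM J. Sci. Comput.} 36 (2014), A2423--A2457.

\bibitem{VHS} J.~G. Verwer, W.~H. Hundsdorfer, B.~P. Sommeijer. Convergence
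properties of the Runge--Kutta--Chebyshev method. \emph{Numer. Math.} 57 (1990),
157--178.

\bibitem{WissocqAbgrall} G.~Wissocq, R.~Abgrall. A new local and explicit kinetic
method for linear and non-linear convection-diffusion problems with finite
kinetic speeds: I. One-dimensional case. arXiv:2310.08356, 2023.

\bibitem{WDZ} Z.~A. Worku, D.~C. Del Rey Fern\'andez, D.~W. Zingg. Preprint,
arXiv:2603.18369, 2026.

\end{thebibliography}

\end{document}
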